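\documentclass{amsart}
\usepackage{amssymb,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[The minimal semisimple algebra of a $T$-ideal]{The minimal semisimple algebra of a $T$-ideal: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an algebraically closed field of characteristic zero and let $\Gamma$ be the $T$-ideal of identities of a finite dimensional $F$-algebra. Aljadeff and Karasik showed that one of the finite dimensional algebras with ideal of identities $\Gamma$ has a semisimple part which is a direct summand of the semisimple part of every other. They obtained the same conclusion for Grassmann envelopes of finite dimensional super algebras, and extended both results to algebras graded by a finite group. We give a short proof of all four theorems. It rests on one lemma, which uses Cramer's rule to separate a semisimple algebra from finitely many others. The case of Grassmann envelopes is reduced to the finite dimensional case by a computation of signs.
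\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is an algebraically closed field of characteristic zero and $G$ is a finite group with identity element $e$. Algebras are associative $F$-algebras, not necessarily unital. We write $\Id_G(A)$ for the $T$-ideal of graded identities of a $G$-graded algebra $A$; ordinary identities are the case $G=\{e\}$. Let $E=E_0\oplus E_1$ be the unital Grassmann algebra on countably many generators and put $G_2=\mathbb Z_2\times G$. The Grassmann envelope of a $G_2$-graded algebra $A$ is the $G$-graded subalgebra $E(A)=A_{even}\otimes E_0\oplus A_{odd}\otimes E_1$ of the ordinary tensor product $A\otimes E$.

Kemer's representability theorem \cite{Kemer}, in the graded form of Aljadeff and Kanel-Belov \cite{AB}, concerns a $G$-graded $T$-ideal $\Gamma$ which contains a nonzero ungraded polynomial. It asserts that $\Gamma=\Id_G(E(A))$ for some finite dimensional $G_2$-graded algebra $A$. If $\Gamma$ contains an ungraded Capelli polynomial (the \textit{affine case}), it asserts that $\Gamma=\Id_G(A)$ for some finite dimensional $G$-graded algebra $A$.

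The semisimple part $A_{ss}\cong A/J_A$ of such an algebra, where $J_A$ is the Jacobson radical, depends on the choice of $A$, since $A\times A$ will serve equally well. Aljadeff and Karasik \cite{AK} discovered that there is nevertheless a smallest possible semisimple part. Our aim is to give a simpler proof of their results. In the affine case the statement is as follows.

\begin{theorem}[Aljadeff--Karasik]\label{affine}
Suppose the $G$-graded $T$-ideal $\Gamma$ contains an ungraded Capelli polynomial. Then some finite dimensional semisimple $G$-graded algebra $U$ has the following two properties.
\begin{enumerate}
\item $U\cong A_{ss}$ for a finite dimensional $G$-graded algebra $A$ with $\Id_G(A)=\Gamma$.
\item For every finite dimensional $G$-graded algebra $B$ with $\Id_G(B)=\Gamma$, the algebra $U$ is $G$-graded isomorphic to a direct summand of $B_{ss}$.
\end{enumerate}
\end{theorem}

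These properties determine $U$ up to isomorphism. For one class of algebras $U$ can be read off directly.

\begin{definition}
A finite dimensional graded algebra $A$ is \textit{full} if the graded simple components of $A_{ss}$ can be listed as $A_1,\ldots,A_q$ so that $A_1J_AA_2\cdots J_AA_q\neq0$.
\end{definition}

\begin{theorem}[Aljadeff--Karasik]\label{full}
Full $G$-graded algebras with the same graded identities have $G$-graded isomorphic semisimple parts.
\end{theorem}

Procesi \cite{Procesi} had proved this for ungraded fundamental algebras. For graded simple algebras it is a theorem of Aljadeff and Haile \cite{AH}. Razmyslov \cite[\S5]{Razmyslov} proved that identities determine finite dimensional simple algebras of any signature, and Bahturin and Yasumura \cite{BY} applied his theorem to gradings.

Without a Capelli polynomial the result takes the following form.

\begin{theorem}[Aljadeff--Karasik]\label{nonaffine}
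Suppose the $G$-graded $T$-ideal $\Gamma$ contains a nonzero ungraded polynomial. Then some finite dimensional semisimple $G_2$-graded algebra $U$ has the following two properties.
\begin{enumerate}
\item $U\cong A_{ss}$ for a finite dimensional $G_2$-graded algebra $A$ with $\Id_G(E(A))=\Gamma$.
\item For every finite dimensional $G_2$-graded algebra $B$ with $\Id_G(E(B))=\Gamma$, the algebra $U$ is $G_2$-graded isomorphic to a direct summand of $B_{ss}$.
\end{enumerate}
\end{theorem}

Theorems \ref{affine} and \ref{nonaffine} contain Theorems 1.1, 1.4, 4.1 and 5.1 of \cite{AK}, in the numbering of the 2021 preprint. The proof given there, the only one we know of, orders tuples of dimensions by a covering relation. It then brings a direct sum of full algebras to a normal form by iterating four operations, and shows that the process stops and that the resulting semisimple parts are unique. Grassmann envelopes require further polynomials, alternating in some variables and symmetric in others. Gradings require, in addition, the classification of graded simple algebras \cite{BSZ}, the theorem of \cite{AH} and graded central polynomials \cite{Karasik}.

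We replace all of this by three steps.
\begin{enumerate}
\item[(a)] A single tensor of polynomials separates a suitable semisimple algebra from finitely many others. It treats all simple components at once, and it detects the isomorphism type and not merely dimensions.
\item[(b)] If $A$ and $B$ have the same identities, then each multilinear nonidentity is already a nonidentity of $S\oplus J_A$ for a \textit{common} direct summand $S$ of $A_{ss}$ and $B_{ss}$. Hence the greatest common summand is the semisimple part of a third algebra with these identities. No normal form is needed.
\item[(c)] Step (b) uses identities in a bounded number of variables only. In that range the identities of $E(A)$ determine those of a finite dimensional algebra whose semisimple part is $A_{ss}$.
\end{enumerate}

Several of our devices are borrowed. Inserting many alternating sets into a nonidentity in order to exhaust the radical is Kemer's method, and Definition \ref{visit} is a variant of the weakly full polynomials of \cite{AK}. The use of alternating polynomials as determinants, to extract scalars, goes back to Razmyslov \cite{Razmyslov} and is central in \cite{Procesi}. Lemma \ref{fusion} is a form of the fusion of \cite{AK}; an instance of it appears in \cite{Procesi}. Lemma \ref{signs} combines Kemer's $*$-operation with the ``even rules'' principle of super algebra \cite{DM}, and Lemma \ref{truncation} is the usual argument with generic elements (see \cite{GZ}). What we believe to be new is the separation in (a) and the reductions (b) and (c).

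Section \ref{secaffine} contains the proof of Theorem \ref{affine} and Section \ref{secnonaffine} that of Theorem \ref{nonaffine}. In Section \ref{secfull} we deduce Theorem \ref{full} and its analogue for Grassmann envelopes.

\begin{remark}
As in \cite{AK}, representability is the starting point. We use it only to know that at least one algebra represents $\Gamma$. In \cite[Theorems 1.1 and 1.3]{AB} the representing algebra $A$ is finite dimensional over a field extension $K$ of $F$, so we recall why one may take $K=F$. We may assume $K$ is algebraically closed. By \cite{BSZ}, each graded simple component of $A_{ss}$ is a matrix algebra over a twisted group algebra of a finite group, whose cocycle may be taken with values in roots of unity. Thus $A_{ss}$ has a graded $F$-form. This form and a homogeneous $K$-basis of the nilpotent ideal $J_A$ generate a finite dimensional $F$-algebra which spans $A$ over $K$. That algebra and its envelope have the same multilinear identities over $F$ as $A$ and $E(A)$ respectively.
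\end{remark}

\section{Preliminaries and the affine case}\label{secaffine}

In this section all algebras, subalgebras, ideals, homomorphisms, polynomials and evaluations are $G$-graded. In particular, \textit{simple} means graded simple. The homogeneous component of $A$ of degree $g$ is denoted by $A^{(g)}$. Since the characteristic is zero, the identities of an algebra follow from its multilinear identities.

The radical of a finite dimensional algebra $A$ is graded \cite{CM} and has a graded semisimple complement \cite{SV}. We fix a Wedderburn--Malcev decomposition
$$A=A_{ss}\oplus J_A,\qquad A_{ss}=A_1\times\cdots\times A_q,$$
where each $A_k$ is simple, with identity element $1_{A_k}$ of degree $e$. A \textit{summand} of $A_{ss}$ is a product of some of the $A_k$, possibly of none.

Our first lemma expresses linear functionals by means of multiplications.

\begin{lemma}\label{density}
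Let $S$ be a finite dimensional simple algebra, let $S^{(g)}\neq0$, and let $\lambda\colon S^{(g)}\to F$ be linear. There are finitely many homogeneous $b_\nu,c_\nu\in S$ with $\deg(b_\nu)\,g\,\deg(c_\nu)=e$ such that
$$\sum_\nu b_\nu wc_\nu=\lambda(w)1_S\qquad\text{for all }w\in S^{(g)}.$$
\end{lemma}

\begin{proof}
The maps $w\mapsto bwc$, with $b,c$ homogeneous and $\deg(b)\,g\,\deg(c)=g$, span a subalgebra of $\End_F(S^{(g)})$. It acts irreducibly, because $SwS=S$ for every nonzero homogeneous $w$. By Burnside's theorem it is all of $\End_F(S^{(g)})$. Fix a nonzero $w_0\in S^{(g)}$. The subalgebra then contains $w\mapsto\lambda(w)w_0$. Follow this by a map $w\mapsto\sum b'wc'$ which takes $w_0$ to $1_S$; such a map exists since $Sw_0S=S$.
\end{proof}

We give tensor powers the factorwise multiplication. A homomorphism $\psi\colon P\to T$ induces a homomorphism $P^{\otimes r}\to T^{\otimes r}$, also written $\psi$. Tensors can distinguish algebras which have the same identities. For example, $y_1\otimes y_2-y_2\otimes y_1$ vanishes under every evaluation in $F$, but not under every evaluation in $F\times F$. The next lemma is the general form of this observation.

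\begin{lemma}[Main Lemma]\label{main}
Let $\mathcal S$ be a finite family of finite dimensional semisimple algebras, and suppose the largest of their dimensions is $d>0$. There exist a member $S\in\mathcal S$ of dimension $d$, with simple components $S_1,\ldots,S_r$, a free graded algebra $P=F\langle y_1,\ldots,y_d\rangle$, a homomorphism $\phi\colon P\to S$ and a tensor $\tau\in(P^{(e)})^{\otimes r}$ such that
\begin{enumerate}
\item $\phi(\tau)=1_{S_1}\otimes\cdots\otimes1_{S_r}$;
\item $\psi(\tau)=0$ for every homomorphism $\psi\colon P\to T$ with $T\in\mathcal S$ and $T\not\cong S$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Choice of $S$.} Fix $g_1,\ldots,g_d\in G$ such that some member of $\mathcal S$ has a homogeneous basis $t_1,\ldots,t_d$ with $\deg t_a=g_a$. Call such a basis \textit{admissible}. Its \textit{table} is the point $\gamma=(\gamma_{ab}^c)\in F^{d^3}$ defined by $t_at_b=\sum_c\gamma_{ab}^ct_c$.

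If $T\in\mathcal S$ has an admissible basis, the tables of all its admissible bases form one orbit $O_T$ of the algebraic group of degree preserving changes of basis. Nonisomorphic algebras give different orbits. Choose $S$ with $\dim O_S$ as large as possible. The Zariski closure of an orbit consists of that orbit and of orbits of smaller dimension \cite[8.3]{Humphreys}. Therefore $O_S$ does not meet $\overline{O_T}$ when $T\not\cong S$.

Take an admissible basis $s_1,\ldots,s_d$ of $S$, each element of which lies in a simple component. There is then a polynomial function $p$ on $F^{d^3}$ which equals $1$ at the table of this basis and vanishes on the finitely many orbits $O_T$ with $T\not\cong S$. Put $\deg y_a=g_a$ and $\phi(y_a)=s_a$.

\smallskip
\textit{A determinant.} Let $\lambda_a$ be the coordinate function of $s_a$, and suppose $s_a\in S_k$. Apply Lemma \ref{density} to $S_k$ and $\lambda_a$, and lift the coefficients to homogeneous elements $b_\nu,c_\nu$ of $P$. We obtain a map $L_a\colon P^{(g_a)}\to P^{(e)}$ of the form $L_a(u)=\sum_\nu b_\nu uc_\nu$ with
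$$\phi(L_a(u))=\lambda_a(\phi(u))\,1_{S_k}.$$
For $u_a\in P^{(g_a)}$, $a=1,\ldots,d$, define
$$D(u_1,\ldots,u_d)=\sum_\sigma\sgn(\sigma)\bigotimes_{k=1}^r\Big(\prod_{a:\,s_a\in S_k}L_a(u_{\sigma(a)})\Big)\ \in\ (P^{(e)})^{\otimes r}.$$
The sum is over the permutations $\sigma$ with $g_{\sigma(a)}=g_a$ for all $a$, and the products are taken in increasing order of $a$. Put $\Delta=D(y_1,\ldots,y_d)$. Under $\phi$ only the term $\sigma=1$ survives, so
\begin{equation}\label{value}
\phi(\Delta)=1_{S_1}\otimes\cdots\otimes1_{S_r}.
\end{equation}
If $g_ag_b=g_c$, let $\Delta_{ab}^c$ be the value of $D$ at the tuple obtained from $(y_1,\ldots,y_d)$ by replacing the $c$th entry with $y_ay_b$. Otherwise let $\Delta_{ab}^c=0$.

Now let $\psi\colon P\to T$ be a homomorphism with $T\in\mathcal S$, and put $t_a=\psi(y_a)$. For fixed $\psi$, the tensor $\psi(D(u_1,\ldots,u_d))$ is a multilinear function of $\psi(u_1),\ldots,\psi(u_d)$, alternating in the arguments of each given degree. If the $t_a$ are linearly dependent, then so are those of some one degree, and $\psi(\Delta)=0$. If they are independent, they form an admissible basis of $T$, because $\dim T\leq d$. Let $\gamma$ be its table. Expanding $t_at_b$ in this basis gives Cramer's rule
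\begin{equation}\label{cramer}
\psi(\Delta_{ab}^c)=\gamma_{ab}^c\,\psi(\Delta).
\end{equation}

\smallskip
\textit{The tensor.} Let $m=\deg p$. Form $\tau$ from $p$ by replacing each monomial $\gamma_{a_1b_1}^{c_1}\cdots\gamma_{a_lb_l}^{c_l}$, written in any order, with
$$\Delta^{m+1-l}\,\Delta_{a_1b_1}^{c_1}\cdots\Delta_{a_lb_l}^{c_l}.$$
Every term contains the factor $\Delta$, so $\psi(\tau)=0$ when the $t_a$ are dependent. When they are independent, \eqref{cramer} gives $\psi(\tau)=p(\gamma)\psi(\Delta)^{m+1}$. Both assertions now follow from the choice of $p$ and from \eqref{value}.
\end{proof}

We apply the Main Lemma to the summands attached to a given nonidentity.

\begin{definition}\label{visit}
A multilinear polynomial $f$ \textit{visits} the summand $A_{k_1}\times\cdots\times A_{k_r}$ of $A_{ss}$ if it has a nonzero evaluation on $A$ in which $r$ distinct variables take their values in the ideals $AA_{k_1}A,\ldots,AA_{k_r}A$ respectively. Thus $f$ visits the zero summand exactly when it is a nonidentity of $A$.
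\end{definition}

\begin{proposition}\label{common}
Let $A$ and $B$ be finite dimensional algebras and let $f(x_1,\ldots,x_n)$ be a multilinear nonidentity of $A$. Suppose $A$ and $B$ satisfy the same identities in at most $2n+\dim A_{ss}+\dim B_{ss}$ variables. Then, among the summands of $A_{ss}$ visited by $f$, one of those of largest dimension is isomorphic to a summand of $B_{ss}$.
\end{proposition}

\begin{proof}
Let $\mathcal S$ consist of all summands of $A_{ss}$ and of $B_{ss}$ visited by $f$. If these are all zero there is nothing to prove. Otherwise take $S=S_1\times\cdots\times S_r$, $P$, $\phi$ and $\tau$ from the Main Lemma. It suffices to show that each of $A_{ss}$ and $B_{ss}$ has a visited summand isomorphic to $S$. By symmetry we may assume $S$ is a visited summand of $A_{ss}$. Suppose no visited summand of $B_{ss}$ is isomorphic to $S$. We construct an identity of $B$ which fails in $A$.

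We have $AS_iA=A1_{S_i}A$. After renumbering the variables, multilinearity therefore gives homogeneous elements $a_i,a_i'\in A$ with
\begin{equation}\label{nonzero}
f(a_11_{S_1}a_1',\ldots,a_r1_{S_r}a_r',a_{r+1},\ldots,a_n)\neq0.
\end{equation}
The kernel $\mathcal N$ of the projection $B^{\otimes r}\to(B_{ss})^{\otimes r}$ is a nilpotent ideal. Choose $N\geq1$ with $\mathcal N^N=0$, write $\tau^N=\sum_\mu u_{\mu1}\otimes\cdots\otimes u_{\mu r}$ with $u_{\mu i}\in P^{(e)}$, and put
$$\hat f=\sum_\mu f(z_1u_{\mu1}z_1',\ldots,z_ru_{\mu r}z_r',x_{r+1},\ldots,x_n).$$
Here $z_i,z_i'$ are new variables with the degrees of $a_i,a_i'$. The polynomial $\hat f$ involves at most $n+r+\dim S$ variables, which is within the assumed bound. By Lemma \ref{main}(1) we have $\phi(\tau^N)=1_{S_1}\otimes\cdots\otimes1_{S_r}$. So $\hat f$ takes the value \eqref{nonzero} on $A$ and is a nonidentity of $A$.

It remains to show that $\hat f$ vanishes on $B$. For a tuple $j=(j_1,\ldots,j_r)$ of indices of simple components of $B_{ss}$, repetitions allowed, let $T_j$ be the summand formed by the distinct components among $B_{j_1},\ldots,B_{j_r}$. Consider the ideal
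$$I=\sum_{j:\ f\text{ does not visit }T_j}BB_{j_1}B\otimes\cdots\otimes BB_{j_r}B$$
of $B^{\otimes r}$. Fix an evaluation of $\hat f$ on $B$, say $z_i\mapsto b_i$ and $z_i'\mapsto b_i'$ for $i\leq r$, $x_i\mapsto b_i$ for $i>r$, and $\psi\colon P\to B$ on the variables $y_a$. Let $\bar\psi$ be $\psi$ followed by the projection $B\to B_{ss}$.

If $f$ visits $T_j$, then $T_j\in\mathcal S$ and $T_j\not\cong S$. Apply Lemma \ref{main}(2) to $\bar\psi$ followed by the projection $B_{ss}\to T_j$. It shows that the component of $\bar\psi(\tau)$ in $B_{j_1}\otimes\cdots\otimes B_{j_r}$ is zero. All other components lie in $I$. Hence $\psi(\tau)\in I+\mathcal N$, and so
$$\psi(\tau^N)\in(I+\mathcal N)^N\subseteq I.$$

Finally, define a linear map $\Phi\colon B^{\otimes r}\to B$ by
$$\Phi(w_1\otimes\cdots\otimes w_r)=f(w_1^\circ,\ldots,w_r^\circ,b_{r+1},\ldots,b_n),$$
where $w_i^\circ$ is the homogeneous component of $w_i$ of degree $\deg x_i$. The ideals $BB_kB$ are graded, so $\Phi(I)=0$ by Definition \ref{visit}. The value of $\hat f$ is
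$$\Phi\big((b_1\otimes\cdots\otimes b_r)\,\psi(\tau^N)\,(b_1'\otimes\cdots\otimes b_r')\big)\in\Phi(I)=0.$$
Thus $\hat f$ is an identity of $B$, contrary to the hypothesis.
\end{proof}

\begin{corollary}\label{survive}
Let $A$ and $B$ be finite dimensional with $\Id_G(A)=\Id_G(B)$. Every multilinear nonidentity $f$ of $A$ is a nonidentity of $S\oplus J_A$ for some summand $S$ of $A_{ss}$ which is isomorphic to a summand of $B_{ss}$.
\end{corollary}

\begin{proof}
Let $S$ be given by Proposition \ref{common}, and take an evaluation which shows that $f$ visits $S$. The distinguished variables have values in $S\oplus J_A$, since $AA_kA\subseteq A_k\oplus J_A$. By multilinearity we may assume that each remaining value lies in $J_A$ or in some $A_k$. In the second case $A_k\subseteq S$, for otherwise $f$ would visit the larger summand $S\times A_k$.
\end{proof}

The algebras $S\oplus J_A$ can be placed inside a single algebra with a small semisimple part.

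\begin{lemma}\label{fusion}
Let $A$ be finite dimensional and let $V$ be isomorphic to a summand of $A_{ss}$. Some finite direct power of $A$ has a subalgebra $C$ such that
\begin{enumerate}
\item $C_{ss}\cong V$;
\item $S\oplus J_A$ embeds in $C$ whenever $S$ is a summand of $A_{ss}$ isomorphic to a summand of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_1,\ldots,V_t$ be all the summands of $A_{ss}$ isomorphic to $V$, and fix isomorphisms $\iota_i\colon V\to V_i$. Put
$$C=\{(\iota_1(v)+w_1,\ldots,\iota_t(v)+w_t):\ v\in V,\ w_1,\ldots,w_t\in J_A\}.$$
This is a subalgebra of $A\times\cdots\times A$. The elements with $v=0$ form a nilpotent ideal with quotient $V$, which proves (1). The elements with $w_l=0$ for all $l\neq i$ form a copy of $V_i\oplus J_A$. Every $S$ as in (2) is contained in some $V_i$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
Among the finite dimensional algebras with ideal of identities $\Gamma$, choose $A$ with $\dim A_{ss}$ least, and put $U=A_{ss}$. Let $B$ be any other such algebra. Let $V$ be the greatest common summand of $A_{ss}$ and $B_{ss}$; that is, each simple algebra occurs in $V$ with the smaller of its two multiplicities.

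Take $C$ from Lemma \ref{fusion}. It satisfies the identities $\Gamma$, being a subalgebra of a power of $A$. By Corollary \ref{survive} and Lemma \ref{fusion}(2), it satisfies no multilinear identity outside $\Gamma$. Hence $\Id_G(C)=\Gamma$. The choice of $A$ now gives $\dim V\geq\dim U$. As $V$ is a summand of $U$, we get $V\cong U$, so $U$ is isomorphic to a summand of $B_{ss}$.
\end{proof}

\section{The nonaffine case}\label{secnonaffine}

In this section $A$ and $B$ are finite dimensional $G_2$-graded algebras, and we use the results of Section \ref{secaffine} with $G_2$ as the grading group. The $\mathbb Z_2$-degree of a homogeneous element $a$ is called its parity and is denoted by $|a|$.

Give the generators of $E$ the degree $(1,e)\in G_2$. Let $\widetilde A$ be the whole space $A\otimes E$, with the multiplication and the $G_2$-grading
$$(a\otimes w)(a'\otimes w')=(-1)^{|w||a'|}aa'\otimes ww',\qquad\deg(a\otimes w)=\deg(a)\deg(w).$$
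The $G$-graded identities of $E(A)$ need not determine the $G_2$-graded identities of $A$. We show that they do determine those of $\widetilde A$.

For $p=(p_1,\ldots,p_n)\in\mathbb Z_2^n$ and a permutation $\sigma$, let $\varepsilon_p(\sigma)=\prod(-1)^{p_ip_j}$, the product being over the pairs $i<j$ which occur in reverse order in $\sigma(1),\ldots,\sigma(n)$. Given a multilinear $G_2$-graded polynomial $f=\sum_\sigma\alpha_\sigma x_{\sigma(1)}\cdots x_{\sigma(n)}$ with $\deg x_i=(p_i,g_i)$, put
$$f^*=\sum_\sigma\alpha_\sigma\varepsilon_p(\sigma)x_{\sigma(1)}\cdots x_{\sigma(n)}.$$
We regard $f^*$ as a $G$-graded polynomial with $\deg x_i=g_i$.

\begin{lemma}\label{signs}
We have $f\in\Id_{G_2}(\widetilde A)$ if and only if $f^*\in\Id_G(E(A))$.
\end{lemma}

\begin{proof}
Choose any parities $q=(q_1,\ldots,q_n)$ and any $a_i\in A$ of degree $(q_i,g_i)$. Let $r_i=p_i+q_i$, $v_i\in E_{q_i}$ and $w_i\in E_{r_i}$. Evaluations of the form $x_i\mapsto a_i\otimes v_i$ suffice to test $f^*$ on $E(A)$, and those of the form $x_i\mapsto a_i\otimes w_i$ suffice to test $f$ on $\widetilde A$. Put
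$$c=\sum_\sigma\alpha_\sigma\varepsilon_p(\sigma)\varepsilon_q(\sigma)\,a_{\sigma(1)}\cdots a_{\sigma(n)}.$$
The value of $f^*$ is $c\otimes v_1\cdots v_n$.

In $\widetilde A$, the product of the $a_i\otimes w_i$ in the order $\sigma$ is $\pm a_{\sigma(1)}\cdots a_{\sigma(n)}\otimes w_1\cdots w_n$. Relative to the sign for $\sigma=1$, each reversed pair $i,j$ contributes the factor
$$(-1)^{r_iq_j+r_jq_i+r_ir_j}=(-1)^{p_ip_j+q_iq_j}.$$
So the value of $f$ is $\pm c\otimes w_1\cdots w_n$. The products $v_1\cdots v_n$ and $w_1\cdots w_n$ can be made nonzero. Each of the two conditions therefore says that $c=0$ for all choices of $q$ and of the $a_i$.
\end{proof}

Let $\Lambda_s\subset E$ be the unital subalgebra on the first $s$ generators, and let $\Lambda_s^+$ be the ideal which they generate in it. Then $\widetilde A_s=A\otimes\Lambda_s$ is a finite dimensional subalgebra of $\widetilde A$ containing $A=A\otimes1$. The ideal $J_A\otimes\Lambda_s+A\otimes\Lambda_s^+$ is nilpotent and complements $A_{ss}$. Hence
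\begin{equation}\label{samess}
(\widetilde A_s)_{ss}=A_{ss}.
\end{equation}
The ideal of $\widetilde A_s$ generated by a simple component $A_k$ is $AA_kA\otimes\Lambda_s$.

\begin{lemma}\label{truncation}
If $s\geq m\dim A$, then $\widetilde A_s$ and $\widetilde A$ satisfy the same $G_2$-graded identities in at most $m$ variables.
\end{lemma}

\begin{proof}
Take $m$ homogeneous elements of $\widetilde A$ and write each in the form $\sum_b b\otimes w_b$, where $b$ runs over a homogeneous basis of $A$. Each coefficient $w_b$ is even or odd, and altogether at most $s$ of them are odd. Let $\theta\colon\Lambda_s\to E$ be the unital homomorphism which sends generators to these odd coefficients and any remaining generators to zero. The graded homomorphism
$$\widetilde A_s\otimes E_0\longrightarrow\widetilde A,\qquad a\otimes w\otimes c\longmapsto a\otimes\theta(w)c,$$
has all $m$ elements in its image. As $E_0$ is commutative, $\widetilde A_s\otimes E_0$ satisfies the identities of $\widetilde A_s$. So every identity of $\widetilde A_s$ in $m$ variables holds in $\widetilde A$. The converse holds because $\widetilde A_s\subseteq\widetilde A$.
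\end{proof}

Together the two lemmas give the following.

\begin{corollary}\label{transfer}
Suppose $\Id_G(E(A))=\Id_G(E(B))$ and fix $m$. For all large $s$, the algebras $\widetilde A_s$, $\widetilde A$, $\widetilde B$ and $\widetilde B_s$ satisfy the same $G_2$-graded identities in at most $m$ variables.
\end{corollary}

We can now prove the counterpart of Corollary \ref{survive}.

\begin{corollary}\label{survive2}
Suppose $\Id_G(E(A))=\Id_G(E(B))$. Every multilinear $G$-graded nonidentity $f$ of $E(A)$ is a nonidentity of $E(S\oplus J_A)$ for some summand $S$ of $A_{ss}$ which is isomorphic to a summand of $B_{ss}$.
\end{corollary}

\begin{proof}
Declare all variables of $f$ to be even. Then $f^*=f$, so $f$ is a nonidentity of $\widetilde A$ by Lemma \ref{signs}. By \eqref{samess} and Corollary \ref{transfer}, Proposition \ref{common} applies to $f$, $\widetilde A_s$ and $\widetilde B_s$ for large $s$. It gives a summand $S$ of $A_{ss}$ which is isomorphic to a summand of $B_{ss}$ and has largest dimension among the summands visited by $f$ in $\widetilde A_s$.

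Take an evaluation on $\widetilde A_s$ which shows that $f$ visits $S$. The distinguished values lie in $(S\oplus J_A)\otimes\Lambda_s$. We may assume that each remaining value lies in $J_A\otimes\Lambda_s$ or in some $A_k\otimes\Lambda_s$. The latter space is contained in the ideal generated by $A_k$, so in that case $A_k\subseteq S$ by the maximality of $S$. Thus $f$ does not vanish on $(S\oplus J_A)\otimes\Lambda_s$. Lemma \ref{signs}, applied to the algebra $S\oplus J_A$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonaffine}]
Among the finite dimensional $G_2$-graded algebras with $\Id_G(E(A))=\Gamma$, choose $A$ with $\dim A_{ss}$ least, and put $U=A_{ss}$. Given another such algebra $B$, let $V$ be the greatest common summand of $A_{ss}$ and $B_{ss}$, and take $C$ from Lemma \ref{fusion}.

Passing to Grassmann envelopes preserves embeddings and finite direct products. So $E(C)$ satisfies $\Gamma$, and by Corollary \ref{survive2} and Lemma \ref{fusion}(2) it satisfies no multilinear identity outside $\Gamma$. Hence $\Id_G(E(C))=\Gamma$ and $\dim V\geq\dim U$. It follows that $U\cong V$ is isomorphic to a summand of $B_{ss}$.
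\end{proof}

\section{PI-equivalence of Grassmann envelopes of full algebras}\label{secfull}

The results of \cite{AK} on full algebras and on simple algebras, which are steps in the proof given there, also follow from Proposition \ref{common}.

\begin{theorem}\label{fullenvelope}
Let $A$ and $B$ be finite dimensional $G_2$-graded algebras with $\Id_G(E(A))=\Id_G(E(B))$. If $A$ is full, then $A_{ss}$ is isomorphic to a summand of $B_{ss}$. If $B$ is full as well, then $A_{ss}\cong B_{ss}$ as $G_2$-graded algebras.
\end{theorem}

\begin{proof}
We may assume $A_{ss}\neq0$ in the first assertion. Since $A_1J_AA_2\cdots J_AA_q\neq0$, the monomial $x_1x_2\cdots x_{2q-1}$, with suitable $G_2$-degrees, visits the whole of $A_{ss}$ in $A$, and hence in $\widetilde A_s$. By \eqref{samess} and Corollary \ref{transfer}, we may apply Proposition \ref{common} to this monomial and to $\widetilde A_s$ and $\widetilde B_s$ for large $s$. The only visited summand of largest dimension is $A_{ss}$, which proves the first assertion. The second follows by symmetry.
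\end{proof}

Theorem \ref{full} is the case where $A$ and $B$ have no odd part, for then $E(A)=A\otimes E_0$ has the same $G$-graded identities as $A$, and likewise for $B$. Since simple algebras are full, we also recover Theorem 5.2 of \cite{AK}.

\begin{corollary}
For finite dimensional $G_2$-graded simple algebras $A$ and $B$, the equality $\Id_G(E(A))=\Id_G(E(B))$ holds exactly when $A\cong B$ as $G_2$-graded algebras.
\end{corollary}

\end{document}
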